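\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}
\begin{frontmatter}

\title{Critical Threshold and Exact Low-Threshold Variability in a Balanced Cortical Network Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the mean field equations of a balanced inhibitory network of leaky integrate-and-fire neurons, with a time-dependent stimulus and no approximation to the self-consistent colored noise. We prove that solutions exist and that the firing threshold $\theta$ has a critical value $\theta_c$, which does not depend on the leak. For strong stimuli, the spike count variance stays bounded if $\theta>\theta_c$ and grows as the square of the mean count if $\theta<\theta_c$. At low threshold we obtain the count distribution and the firing covariance in closed form. The Fano factor diverges as $(\theta_c/\theta)^2/\ln(\theta_c/\theta)$, with a coefficient that we give exactly for any stimulus time course.
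\end{abstract}

\end{frontmatter}

\section{Introduction}

When a stimulus is repeated, the spike count of a cortical neuron typically has a variance that exceeds its mean and grows faster than it \cite{GWLR}. Hertz, Richmond and Nilsen \cite{HRN} solved the mean field theory of a balanced network numerically at several firing thresholds. They found that the Fano factor $F$ (count variance over mean) was below 1 at high threshold and above 1 at low threshold. In this paper we treat their equations analytically, in the limit of high connectivity. We locate exactly the threshold that separates the two kinds of response to a strong stimulus, and we find the law by which $F$ diverges at low threshold. Both results are proved for every solution of the equations.

The difficulty is that the noise driving a neuron must have the same covariance as its own spike train. The classical theory \cite{Brunel} replaces it by white noise. For leaky neurons, later work has used numerical iteration \cite{Lerchner,Dummer,Ullner}, a Markovian approximation of the noise \cite{Vellmer}, or a renewal approximation \cite{vMvA}. Whether such networks have a true transition at strong coupling has been disputed \cite{Ostojic,Engelken,Ullner}. The closest analytic result is that of Wieland et al.\ \cite{Wieland}. For stationary networks of \emph{perfect} integrators, they showed from a linear map that the long-time Fano factor switches from zero to infinity at a critical coupling. With leak and refractoriness they found a smoothed transition. Our critical point coincides with their perfect-integrator value. What we add is a proof of a sharp transition for leaky neurons, the growth of the variance beyond it, and the low-threshold solution. We know of no earlier derivation of these.

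\section{The Model}

There are $N$ inhibitory neurons, each receiving $K$ randomly chosen inputs ($c_{ij}=1$). Below threshold,
\begin{equation}
\dot u_i=-\frac{u_i}{\tau}+\sqrt K I^0(t)-\frac{J}{\sqrt K}\sum_{j,s}c_{ij}\,\delta(t-t_j^s),
\end{equation}
where $t_j^s$ are the spike times of neuron $j$. A neuron that reaches $\theta$ fires, and its potential is lowered by $\theta$. The stimulus $I^0\ge0$ is any bounded measurable function on a trial $[0,T]$. The initial potentials are uniform between reset and threshold.

We measure time in units of $\tau$ and potentials in units of $\theta$. The coupling then enters only through
\begin{equation}
g=\theta_c/\theta,\qquad \theta_c=J\sqrt{1-K/N}.
\end{equation}

\section{Mean Field Theory}

Let $n(t)$ be the spike count up to time $t$, with $\bar n=\av{n(T)}$ and $F=\Var n(T)/\bar n$. The effective neuron of ref.~\cite{HRN} obeys
\begin{equation}
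du=-u\,dt+dh+g\,dX-dn. \label{mf}
\end{equation}
Here $X$ is a centered Gaussian process with the same covariance as $n$, and $u(0)=\xi$ is uniform on $[0,1)$ and independent of $X$. As $K\to\infty$, the mean currents of order $\sqrt K$ must cancel, which fixes the firing rate at $r(t)=I^0(t)/J$ \cite{vVS,Lerchner}. The residual mean input $h$ is deterministic and is whatever is needed to produce this rate. These limiting equations are our starting point.

\subsection{Firing as a running maximum}

Multiply (\ref{mf}) by $e^t$ and define
\[
M(t)=\int_0^te^s\,dn,\qquad W(t)=\int_0^te^s\,dX,\qquad B(t)=e^t-\int_0^te^s\,dh,
\]
\[
Z=gW-B,\qquad G(t)=\max_{s\le t}Z(s).
\]
Then $e^t(u-1)=\xi+Z-M$, so the spike times are
\begin{equation}
t_k=\inf\Big\{t:\ \xi+G(t)\ge\sum_{j<k}e^{t_j}\Big\}. \label{spikes}
\end{equation}
This is a version, with finite steps, of Skorokhod's reflection map.

A \emph{solution} consists of a continuous centered Gaussian process $W$ and a lower semicontinuous boundary $B:[0,T]\to(-\infty,\infty]$ with $B(0)=1$, such that the spikes (\ref{spikes}) give
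\begin{equation}
\av{M(t)}=R(t):=\int_0^te^sr(s)\,ds,\qquad \Cov(M(s),M(t))=\av{W(s)W(t)}. \label{sc}
\end{equation}
This class includes all solutions with continuous $h$. We write $V(t)=\av{M(t)^2}$ and $\sigma(t)^2=\Var M(t)$. The $L^p$ norm is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. Constants may always depend on $T$.

By (\ref{spikes}), a spike at time $a$ requires $\xi+Z(a)\ge M(a-)$. If it is the last spike up to $t$, then $M(t)\le\xi+Z(a)+e^a$. Since $G\ge-1$, we always have
\begin{equation}
\xi+G(t)<M(t)\le\xi+G(t)+e^t. \label{sand}
\end{equation}

\subsection{Gaussian estimates}

Let $\Phi$ be the standard normal distribution function, $\gamma=\Phi'$ and $\Psi=1-\Phi$. Let $Y$ be the (finite) maximum of a Gaussian process with any mean and with largest variance $s^2$. We use three standard facts \cite{Bogachev,AT}.
\begin{itemize}
\item Concentration: $\Var Y\le s^2$ and $P(\pm(Y-\av Y)>xs)\le e^{-x^2/2}$. Hence $\|Y-\av Y\|_4\le2s$.
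\item Sudakov--Fernique: for centered processes, increasing all increment variances does not decrease $\av Y$.
\item Ehrhard's inequality \cite{Ehrhard}: $\Phi^{-1}(P(Y\le x))$ is concave in $x$.
\end{itemize}

Because $M$ is nonnegative and nondecreasing, for $s\le t$ we have
\begin{equation}
\|M(t)-M(s)\|^2\le V(t)-V(s). \label{incr}
\end{equation}
In the same way, the increment variances of $W$ on $[s,t]$ are at most those of a Brownian motion with clock $a\mapsto\|M(a)-M(s)\|^2$. So $W^*=\max_{[s,t]}(W-W(s))$ has mean at most $\|M(t)-M(s)\|$, and
\begin{equation}
P\big(W^*>(1+x)\|M(t)-M(s)\|\big)\le e^{-x^2/2}. \label{max}
\end{equation}

Averaging $M>\xi+Z$ gives $B\ge-R$. With (\ref{sand}) and (\ref{max}), this yields $\|M\|_4\le C(1+R+g\|M\|)$. H\"older's inequality,
\begin{equation}
\|Y\|\le\|Y\|_1^{1/3}\|Y\|_4^{2/3}, \label{hold}
\end{equation}
closes the bound:
\begin{equation}
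\|M(t)\|_4\le C(1+g^3)(1+R(t)). \label{apriori}
\end{equation}
Applied to increments of $M$, (\ref{hold}) also shows that $V$ and $\sigma$ are continuous.

\subsection{Existence}

\textbf{Proposition.} \emph{A solution exists for every $g>0$ and every stimulus.}

\emph{Proof.} We adapt the compactness method used for the inverse first-passage problem \cite{Anulova,KS}. Extend $r$ by zero to $[0,T+1]$ and take a grid of spacing $1/m$. Put $B_m(0)=1$, and $B_m=\infty$ off the grid. On the grid, give $W_m$ the covariance of $M_m$ delayed by one step, and interpolate linearly.

This defines the approximation recursively. At each grid point, $\av{M_m}$ is continuous in the new value of $B_m$, because $\xi$ has a density. It ranges from its previous value to $\infty$, so we can make it equal to $R$.

The bound (\ref{apriori}) holds uniformly in $m$. By (\ref{hold}), $\|W_m(t)-W_m(s)\|\le C|t-s|^{1/3}$, so the Gaussian processes $W_m$ are tight. Along a subsequence we may assume that $W_m\to W$ uniformly, almost surely. We may also assume that the epigraphs of $B_m$ converge to that of a lower semicontinuous $B$ \cite{RW}. Then
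\[
G(t-)\le\liminf G_m(t)\le\limsup G_m(t)\le G(t).
\]
Passage times over converging levels therefore converge, unless $G$ stays at the limiting level for an interval of time. Given $W$, there are only countably many such levels. By induction on $k$, the level $\sum_{j<k}e^{t_j}-\xi$ is strictly decreasing in $\xi$, so it almost surely avoids them. Thus all spike times converge.

Hence $M_m(t)\to M(t)$ almost surely for all but countably many $t<T+1$. By (\ref{apriori}), the first two moments converge too. This gives (\ref{sc}) on a dense set, and right-continuity extends it to $[0,T]$. Finally, $B(0)\le1$ by construction, and $M(0)=0$ forces equality. \qed

\section{Results}

The mean response does not depend on the threshold. The variance does, and for strong stimuli it changes character at $g=1$.

\textbf{Theorem 1.} \emph{(a) If $\theta>\theta_c$, every solution, for every stimulus, has}
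\begin{equation}
F\le\frac{(1+T)^2}{(1-g)^2\,\bar n}.
\end{equation}
\emph{(b) If $\theta<\theta_c$, there are constants $c,C>0$, depending only on $g$ and $T$, with the following property. Let $r=\alpha r_0$ for a fixed time course $r_0>0$. For all large enough $\alpha$, every solution has}
\begin{equation}
c\,\bar n\le F\le C\,\bar n .
\end{equation}

At low threshold the statistics can be found exactly, and the stimulus need not be strong. Define
\[
\Lambda=\frac{g^2}{4\ln g},\qquad \rho(t)=\int_0^te^{-(t-s)}r(s)\,ds .
\]

\textbf{Theorem 2.} \emph{Fix $T$ and let $g\to\infty$. Uniformly over all stimuli with $\bar n\ge1$ and all solutions,}
\begin{equation}
F=(1+o(1))\,\frac{\Lambda}{\bar n}\int_0^T\!\!\int_0^Tr(t)r(s)e^{-|t-s|}\,ds\,dt, \label{fano}
\end{equation}
\emph{and, for $s\le t$,}
\begin{equation}
\Cov(M(s),M(t))=\Lambda\big[R(s)^2+o(1)R(T)^2\big]. \label{cov}
\end{equation}
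\emph{For a fixed stimulus $r>0$ and each $x>0$,}
\begin{equation}
\Lambda\,P\big(n(T)>\Lambda x\big)\to\int_0^T\frac{r(t)}{\rho(t)}\,e^{-x/\rho(t)}\,dt. \label{dist}
\end{equation}

Equation (\ref{dist}) describes rare bursts, which occur at rate $r/(\Lambda\rho)$ and have exponentially distributed sizes with mean $\Lambda\rho$. For a constant stimulus, (\ref{fano}) reads, in the original units,
\begin{equation}
F\sim r\tau\,\frac{(\theta_c/\theta)^2}{2\ln(\theta_c/\theta)}\Big[1-\frac{\tau}{T}\big(1-e^{-T/\tau}\big)\Big].
\end{equation}

\subsection{Above the critical threshold}

Let $S(t)=\max_{s\le t}\sigma(s)$. The standard deviation of $G(t)$ is at most $gS(t)$. By (\ref{sand}), that of $M(t)-G(t)$ is at most $e^t$. Hence $S(t)\le gS(t)+e^t$, or $S(t)\le e^t/(1-g)$. Theorem 1(a) now follows from the triangle inequality and the identity
\begin{equation}
n(T)=e^{-T}M(T)+\int_0^Te^{-t}M(t)\,dt. \label{count}
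\end{equation}

\subsection{Below the critical threshold}

Fix $g>1$. In this subsection constants may depend on $g$. The idea is that the convexity of $G$ generates slow fluctuations, which the feedback then amplifies by $g$ on each pass.

We use $x=R(t)$ as the time variable, so that $\av{M(x)}=x$. Let $\av{\cdot}_\xi$ denote the average over $\xi$ alone. The effect of the discreteness of spikes is measured by
\[
\omega(x)=\sup_{a\le x}\|\av{M(a)}_\xi-G(a)-1\|.
\]
All spike weights up to real time $t$ lie in $[1,e^t]$, so (\ref{spikes}) gives
\[
\lfloor\xi+e^{-t}(G+1)\rfloor\le n\le\lfloor\xi+G+1\rfloor .
\]
Since $\av{\lfloor\xi+z\rfloor}_\xi=z$, we get $e^{-t}(G+1)\le\av M_\xi\le e^t(G+1)$. Together with (\ref{sand}), this shows that
\begin{equation}
\omega\le\min\big\{e^T,\ (e^t-1)\sqrt V\big\}. \label{omega}
\end{equation}

\textbf{Lemma 1.} \emph{Let $q\ge1$ and $0<\epsilon<1$. Suppose that $\sigma(x_*)=S\ge1/2$, that $x_*+S\le R(T)$, and that $\sigma\le qS$ on $[0,x_*+S]$. Then some $x_0\in[x_*,x_*+S]$ has}
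\[
\sigma(x_0)\ge(1-\epsilon)S,\qquad B(x_0)\le AS-x_0,
\]
\emph{where $A$ depends only on $g,T,q,\epsilon$.}

\emph{Proof.} Concentration and (\ref{sand}) give $\|M(a)-a\|_4\le CS$ for $a\le x_*+S$. Let $\Delta$ be the increment of $M$ over $I=[x_*,x_*+\delta S]$, with $\delta\le1$. By (\ref{hold}), $\|\Delta\|\le C\delta^{1/3}S$. Fix $\delta$ so that this is at most $\epsilon S$. Then $\sigma\ge(1-\epsilon)S$ on $I$.

Suppose that $B(a)>AS-a$ throughout $I$. Then $\Delta>0$ requires
\[
(A-3)S\le g\max_IW+x_*-M(x_*).
\]
By (\ref{max}), the right side has norm at most $CS$. Therefore
\[
\delta S=\av\Delta\le\|\Delta\|\,P(\Delta>0)^{1/2}\le CS/(A-3),
\]
which is false for large $A$. \qed

\textbf{Lemma 2.} \emph{Let $\epsilon=(g-1)/(g+4)$. There is a constant $C_*\ge1$ with the following property. If $S=S(x)\ge1/2$, $x'=x+C_*S\le R(T)$ and $\omega(x')\le S/C_*$, then $S(x')>(1+\epsilon)S$.}

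\emph{Proof.} Suppose instead that $\sigma\le(1+\epsilon)S$ on $[0,x']$. Write $\omega=\omega(x')$. We will choose $C_*\ge1/\epsilon$, so $\omega\le\epsilon S$. Apply Lemma 1 with $q=2$ at a point $x_*\le x$ where $\sigma=S$. Put
\[
\zeta=W(x_0)/\sigma(x_0),\qquad I_j=[x_0+jDS,\ x_0+(j+1)DS],
\]
where $D>2$ is fixed by $36/(D-2)^2=1-g^{-1/4}$. We consider only intervals $I_j$ contained in $[0,x']$.

\emph{Memory.} Let $\hat a\le a$ be the first time at which $Z$ attains $G(a)$. For $a\in I_j$ with $j\ge1$, the difference $G(a)-G(a-DS)$ has mean at least $(D-2)S$ and standard deviation at most $6S$. It vanishes if $\hat a<a-DS$. Chebyshev's inequality gives
\begin{equation}
P(\hat a\in I_{j-1}\cup I_j)\ge g^{-1/4}. \label{memory}
\end{equation}

\emph{Generation.} Let $e_0=(\zeta^2-1)/\sqrt2$ and $\kappa(a)=\av{G(a)e_0}$. The function $\phi(z)=\av{G(a)\mid\zeta=z}$ is convex and Lipschitz, so
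\[
\sqrt2\,\kappa(a)=\int\gamma(z)\,\phi''(dz)\ge0 .
\]
Now let $a\in I_j$. Since $g(1-\epsilon)=1+4\epsilon$, Lemma 1 gives $\phi(z)\ge(1+4\epsilon)Sz+x_0-AS$ for $z\ge0$. Also $\phi(0)\le\av{G(a)}\le a$. At $z_j=(A+(j+1)D)/\epsilon$, the right derivative therefore satisfies $\phi'(z_j)\ge(1+3\epsilon)S$. On the other hand, $\av{\phi'(\zeta)}=\av{G(a)\zeta}\le\sigma(a)+\omega\le(1+2\epsilon)S$. Since $\Phi/\gamma$ is increasing,
\[
\epsilon S\le\phi'(z_j)-\av{\phi'(\zeta)}\le\int_{z\le z_j}\Phi(z)\,\phi''(dz)\le\frac{\sqrt2\,\kappa(a)}{\gamma(z_j)}.
\]
Thus $\kappa\ge c_jS$ on $I_j$, where $c_j=\epsilon\gamma(z_j)/\sqrt2$ decreases with $j$.

\emph{Amplification.} By (\ref{sc}), the map $M(a)-a\mapsto W(a)$ extends to an isometry between closed linear spans. Given a centered variable $e$, project it onto the first span and call the image $e'$. Then $\|e'\|\le\|e\|$, and
\[
f(a):=\av{M(a)e}=\av{W(a)e'}.
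\]
Shifting $W$ by $\eta f$ changes $G(a)$ by at least $\eta gf(\hat a)$, for either sign of $\eta$. By the Cameron--Martin formula \cite{Bogachev}, the mean of the shifted $G(a)$ is differentiable at $\eta=0$, with derivative $\av{G(a)e'}$. Hence
\[
\av{G(a)e'}=g\av{f(\hat a)}.
\]

Define $e_{k+1}=e_0+g^{-1/2}e_k'$ and $f_k(a)=\av{M(a)e_k}$. Each $e_k$ is a centered function of $W$ with norm at most $\nu=1/(1-g^{-1/2})$. So $f_k(a)$ differs from $\av{G(a)e_k}$ by at most $\nu\omega$, and
\[
f_0\ge\kappa-\nu\omega,\qquad f_{k+1}(a)\ge\kappa(a)+g^{1/2}\av{f_k(\hat a)}-\nu\omega .
\]
The functions $H_k=f_k+\nu\omega\sum_{i=0}^kg^{i/2}$ then satisfy $H_0\ge\kappa$ and
\[
H_{k+1}(a)\ge\kappa(a)+g^{1/2}\av{H_k(\hat a)}.
\]
In particular, $H_k\ge\kappa\ge0$ for all $k$. Using (\ref{memory}), induction on $k$ gives
\[
\inf_{I_j}H_k\ge S\min\{g^{j/4}c_0,\ g^{k/4}c_j\}.
\]
Choose $j$, and then $k$, so that the minimum is at least $3\nu$. These choices depend only on $g$ and $T$. Since $f_k\le2\nu S$, it follows that $S\le\omega\sum_{i\le k}g^{i/2}$. This is a contradiction once $C_*$ exceeds both this sum and $1+(j+1)D$. \qed

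\emph{Proof of Theorem 1(b).} Since $M$ is either 0 or at least 1, we have $V\ge R$, and hence $S(1/2)\ge1/2$. Set $x_1=1/2$ and $x_{i+1}=x_i+C_*S(x_i)$. By (\ref{apriori}), $S(x)\le Cx$ for $x\ge1/2$, so $x_{i+1}\le Cx_i$.

Fix $i_*$ such that $(1+\epsilon)^{i_*-1}\ge2C_*e^T$. The point $x_{i_*}$ is bounded independently of $\alpha$, so it is reached at a real time that tends to 0 as $\alpha\to\infty$. For large $\alpha$, the second bound in (\ref{omega}) therefore lets us apply Lemma 2 at every step $i<i_*$. After that $S\ge C_*e^T$, and the first bound suffices.

Thus $S(x_i)$ grows by a factor of at least $1+\epsilon$ at each step, and summing the steps gives $x_{i+1}\le CS(x_i)$. At the last $i$ with $x_{i+1}\le R(T)$, we obtain $S:=S(x_i)\ge cR(T)\ge c\bar n$.

Apply Lemma 1 once more, with $\epsilon=1/2$ and with $q$ supplied by (\ref{apriori}). For $\zeta=W(x_0)/\sigma(x_0)\ge0$,
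\[
n(T)\ge e^{-T}Z(x_0)\ge e^{-T}S\,(g\zeta/2-A).
\]
So $n(T)\ge2\bar n$ whenever the standard normal variable $\zeta$ exceeds a fixed constant. This proves $\Var n(T)\ge c\bar n^2$. The upper bound follows from $n\le M$, $R(T)\le e^T\bar n$ and (\ref{apriori}). \qed

\subsection{The low-threshold limit}

The proof of Theorem 2 uses two classical ideas about Gaussian extremes \cite{LLR}: high excursions have exponential overshoots, and imperfectly correlated variables rarely make them together. Here the covariance and the boundary are both unknown, so the necessary hypotheses must be derived from self-consistency.

Put $L=\ln g$, $y=2\sqrt L$ and $v_0=(gL)^{-2}$, so that $\Lambda=g^2/y^2$. Constants are now independent of $g$, and error terms are uniform over stimuli and solutions. Call $I=[s,t]$ a \emph{window} if $V(s)\ge v_0/8$ and $V(t)\le LV(s)$. Firing in $I$ requires the event
\[
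E_I=\{\xi+\max_IZ\ge0\}.
\]

\emph{Step 1: firing is rare.} Work at first on the longest initial interval on which $R^2\le V/2$. There $\sigma^2\ge V/2$. Since $R\le V$, this interval includes all times with $V\le1/2$.

If $B(t)<1/2$, the bound $M\ge(\xi+Z)_+$ on $\{\xi\ge1/2\}$ gives $V>0$ and $V\ge g^2\sigma^2/4$. This is impossible for $g\ge3$, so $B\ge1/2$.

If $V(t)\ge v_0/8$, then $g\sigma\ge1/(4L)$. Put $w=(B-1)/(g\sigma)$. On $\{\xi\ge1-g\sigma,\ W/\sigma\ge w+2\}$ we have $M\ge g\sigma$. Hence $2\sigma^2\ge g^2\sigma^2\Psi(w+2)/(4L)$, and for large $g$,
\begin{equation}
B(t)-1\ge(y-3)\,g\sigma(t). \label{far}
\end{equation}

Cut a window into at most $L^2$ cells, in each of which $V$ grows by a factor of at most $1+1/L$. Let $a_j$ be their left endpoints. By (\ref{incr}), $\sigma\ge(1-\sqrt{2/L})\,\sigma(a_j)$ in cell $j$. By (\ref{max}) with $x=4\sqrt L$, we also have $W\le W(a_j)+6\sigma(a_j)$ there, except with probability $g^{-8}$. Outside these exceptional events, if $W/\sigma$ reaches a level $w\in[9,y]$ in the window, then $W(a_j)/\sigma(a_j)\ge w-9$ for some $j$. Therefore
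\begin{equation}
P\big(\max_IW/\sigma\ge w\big)\le L^2\big(e^{-(w-9)^2/2}+g^{-8}\big),\qquad P(E_I)\le g^{-2+o(1)}. \label{one}
\end{equation}

Two standard normal variables with correlation at most $1-\delta$ both exceed $w$ with probability at most $e^{-w^2/(2-\delta)}$, as one sees from their sum. So if all correlations of $W$ between two windows are at most $1-\delta$, for a fixed $\delta>0$, then for large $g$
\begin{equation}
P(E_I\cap E_{I'})\le g^{-2-\delta/2}. \label{two}
\end{equation}

Now divide $[0,t]$ at the times where $V=2^{-k}V(t)$, stopping when $V<2v_0$. By Cauchy--Schwarz and (\ref{one}), the $k$th piece contributes at most $g^{-1+o(1)}(2^{-k}V(t))^{1/2}$ to $R(t)$. The initial piece contributes at most $\min\{V(t),2v_0\}$. Hence
\begin{equation}
R(t)\le g^{-1+o(1)}\sqrt{V(t)}. \label{small}
\end{equation}
By continuity, the initial interval is therefore all of $[0,T]$. Moreover, $\sigma^2=(1-o(1))V$.

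We also need to control rare events. Let $P(E)\le p$ and $W^*=\max_{[0,t]}W$. Integrating (\ref{max}) gives
\begin{equation}
\|W^*1_E\|^2\le CV(t)\,p\ln(e/p). \label{ui0}
\end{equation}
Since $M(t)\le C+gW^*$, it follows that for $V(t)\ge v_0$,
\begin{equation}
\|M(t)1_E\|^2\le Cg^2V(t)\,p\,\big(L^2+\ln(e/p)\big). \label{ui}
\end{equation}

\emph{Step 2: the noise decorrelates.} This step excludes solutions in which the same few neurons stay active throughout the trial. Fix $0<\eta\le1$, and put $m_t=M(t)/\sqrt{V(t)}$ and $d=1-(1+\eta)^{-1/2}$. We claim that for large $g$,
\begin{equation}
\|m_t-m_s\|\ge d/4\quad\mbox{whenever}\quad V(t)\ge(1+\eta)V(s)>0. \label{decor}
\end{equation}
By (\ref{small}), such a bound makes the correlation of $W(s)$ and $W(t)$ at most $1-d^2/64$.

For any event $E$,
\[
\|m_t-m_s\|\ge d\,\|m_s1_E\|-\|(M(t)-M(s))1_E\|/\sqrt{V(t)} .
\]
It suffices to find an $E$ for which $\|m_s1_E\|\ge1/3$ and the last term is $o(1)$.

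First let $V(s)\le v_0$, and take $E=\{M(s)>0\}$. Then $\|m_s1_E\|=1$, and $P(E)\le v_0$ because $M(s)\ge1$ on $E$. On this event, a further spike by time $t$ requires $1\le1/2+gW^*$, in which case $M(t)\le CgW^*$. By (\ref{ui0}), the last term is $O(L^{-1/2})$.

Next let $V(s)>v_0$. Assume (\ref{decor}) for all pairs whose earlier time has $V\le V(s)/(1+\eta)$. Choose $I=[s'',s']$ with $V(s')=V(s)/(1+\eta)=4V(s'')$, and take $E=E_I$. Then
\[
\|M(s)1_E\|\ge\|M(s')-M(s'')\|\ge\tfrac12\sqrt{V(s')}\ge\tfrac13\sqrt{V(s)} .
\]
Let $t'$ be the first time in $[s,t]$ with $V(t')\ge V(t)/L$, so that $\|M(t')-M(s)\|^2\le V(t)/L$. By the assumption, (\ref{two}) applies to $I$ and $I'=[t',t]$. Then (\ref{ui}) gives $\|(M(t)-M(t'))1_E\|^2=o(V(t))$, as required. The errors do not depend on $s$ or $t$, so induction over successive factors $1+\eta$ in $V(s)$ proves (\ref{decor}).

\emph{Step 3: increments are uncorrelated.} Let $V(s)\ge1$, and let $I'$ be a window starting at or after $s$. Split $M(s)$ into three parts at the times where $V=V(s)/L$ and $V=V(s)/(1+\eta)$. By (\ref{incr}), the first and last parts have squared norms at most $V(s)/L$ and $\eta V(s)$. By Step 2, (\ref{two}) and (\ref{ui}), the middle part has squared norm $o(V(s))$ on $E_{I'}$. Since $\eta$ is arbitrary,
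\begin{equation}
\|M(s)1_{E_{I'}}\|^2=o(V(s)). \label{fresh}
\end{equation}
For any $t\ge s$, split $M(t)-M(s)$ at the time $t'$ of Step 2. Cauchy--Schwarz and (\ref{fresh}) give
\begin{equation}
\av{M(s)(M(t)-M(s))}=o\big(\sqrt{V(s)V(t)}\big). \label{orth}
\end{equation}

\emph{Step 4: bursts are exponential.} Take $I=[s,t]$ with $v=V(s)\ge1$ and $V(t)=(1+\eta)v$, for a small fixed $\eta$. We write $\simeq$ for equality up to a factor $1+O(\eta)+o(1)$. Put
\[
\Delta=M(t)-M(s),\qquad Q=(\xi+\max_IZ)_+ .
\]
Both vanish off $E_I$, and on $E_I$ we have $-M(s)\le\Delta-Q\le e^T$. By (\ref{one}), (\ref{fresh}) and (\ref{orth}),
\begin{equation}
\|\Delta-Q\|^2=o(v),\qquad \av{Q^2}=\av{\Delta^2}+o(v)=(\eta+o(1))v. \label{dq}
\end{equation}
Since $Q\le M(t)1_{E_I}$, (\ref{ui}) now forces $P(E_I)\ge g^{-2-o(1)}$.

The function $f(x)=\Phi^{-1}(P(\max_IZ\le x))$ is concave by Ehrhard's inequality. Let $s_-$ and $s_+$ be the minimum and maximum of $g\sigma$ on $I$, so that $s_\pm\simeq g\sqrt v$. The lower bound on $P(E_I)$, together with (\ref{far}) and (\ref{one}), gives
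\[
f(-1)=(1+o(1))\,y,\qquad f(-1-ys_-/2)\ge(1-o(1))\,y/2 .
\]
By concavity, the slope of $f$ on $[-1,\infty)$ is at most $(1+o(1))/s_-$. It is also at least $1/s_+$, because concentration gives $\liminf_{x\to\infty}f(x)/x\ge1/s_+$. So the slope is $\simeq1/(g\sqrt v)$ throughout.

Now $P(Q>x\mid\xi)=\Psi(f(x-\xi))$ for $x\ge0$. As $w\to\infty$, the ratio $\Psi(w+z/w)/\Psi(w)$ tends to $e^{-z}$ and is bounded by it. With $b=g\sqrt v/y$, we conclude that
\begin{equation}
P(Q>xb\mid E_I)=e^{-x}+O(\eta)+o(1), \label{expo}
\end{equation}
and that $\av Q\simeq bP(E_I)$ and $\av{Q^2}\simeq2b^2P(E_I)$. Comparison with (\ref{dq}) gives
\begin{equation}
P(E_I)\simeq\eta/(2\Lambda). \label{prob}
\end{equation}
Finally, $|\av{\Delta-Q}|\le\|\Delta-Q\|\,P(E_I)^{1/2}=o(\av Q)$. Therefore
\begin{equation}
R(t)-R(s)=\av\Delta\simeq\frac{\eta}{2}\sqrt{\frac v\Lambda}\simeq\frac{\sqrt{V(t)}-\sqrt{V(s)}}{\sqrt\Lambda}. \label{block}
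\end{equation}

\emph{Step 5: summation.} Sum (\ref{block}) over consecutive blocks, going back from $t$ until $V<1+\eta$. Bound the remainder by (\ref{small}). As $\eta$ is arbitrary,
\[
\sqrt{V(t)}=(1+o(1))\sqrt\Lambda\,R(t)+O(g^{o(1)}).
\]
For $V(s)\ge1$, this estimate, (\ref{orth}) and (\ref{small}) give (\ref{cov}). For $V(s)<1$, both sides of (\ref{cov}) are $o(\Lambda R(T)^2)$.

Inserting (\ref{cov}) in (\ref{count}) gives
\[
\Var n(T)=\Lambda\int_0^Te^{-2t}\,d(R^2)+o(\Lambda R(T)^2).
\]
The integral equals the double integral in (\ref{fano}), which is at least $e^{-T}\bar n^2\ge e^{-3T}R(T)^2$. This proves (\ref{fano}).

For (\ref{dist}), fix a small $t_0>0$ and cover $[t_0,T]$ by consecutive blocks as in Step 4. Since $V\sim\Lambda R^2$, their number stays bounded as $g\to\infty$. Their lengths are small when $\eta$ is, because $R$ is strictly increasing. For any $\varepsilon>0$, the following events have probability $o(1/\Lambda)$:
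\begin{itemize}
\item $|\Delta-Q|>\varepsilon\Lambda$ in some block, by (\ref{dq});
\item $\Delta>\varepsilon\Lambda$ in two different blocks, by (\ref{orth}).
\end{itemize}
So the tail probabilities of the blocks add.

In a block near time $t$, the count is $e^{-t}\Delta$ to leading order. There $b\simeq\Lambda R(t)$, and $\eta/2\simeq\int_IdR/R=\int_I(r/\rho)\,dt$. By (\ref{expo}) and (\ref{prob}), the sum of the tail probabilities, multiplied by $\Lambda$, is a Riemann sum for the integral in (\ref{dist}) over $[t_0,T]$. The spikes before $t_0$ are controlled by $\Lambda P(n(t_0)>\varepsilon\Lambda)\le R(t_0)/\varepsilon$. Letting $g\to\infty$, then $\eta\to0$, then $t_0\to0$, and using the continuity of the limit in $x$, we obtain (\ref{dist}). \qed

\section{Discussion}

The change from sub-Poisson to super-Poisson counts seen in ref.~\cite{HRN} becomes a sharp transition as the stimulus grows. The Fano factor tends to zero above $\theta_c=J\sqrt{1-K/N}$ and to infinity below it, whatever the membrane time constant. Measured count variances typically grow as the mean to a power between 1 and 2 \cite{GWLR,Lerchner}. In this model, growth faster than linear can persist to strong stimuli only if $\theta\le\theta_c$.

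Lerchner et al.\ \cite{Lerchner} explained bursting qualitatively: at strong coupling, the reset lies much closer to threshold than the typical potential does. Theorem 2 makes this picture quantitative. Larger bursts make the noise stronger, and stronger noise makes the bursts larger. The loop closes at a mean burst size $\Lambda\rho(t)$, proportional to the firing rate averaged over the preceding membrane time constant. Equation (\ref{fano}) thus predicts the count variance from the PSTH and $\tau$, up to one factor common to all stimuli.

These are theorems about the mean field equations, with $K\to\infty$ taken first and $T$ fixed. We have not proved that the finite network converges to them, and at finite $K$ the Gaussian description loses accuracy at strong coupling \cite{Ullner}. As in ref.~\cite{HRN}, variances refer to the whole Gaussian ensemble, and there is no static noise from unequal numbers of inputs. A refractory period or a finite time step would limit the burst size. We have no error rate for (\ref{fano}), and we claim no numerical agreement at the moderate thresholds simulated there. Uniqueness of solutions and the behavior exactly at $\theta_c$ remain open.

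\end{document}
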